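\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rips}{Rips}
\newcommand{\F}{\mathbb{F}_2}

\title{Worst-Case Cost of Matrix Reduction\\ for Vietoris--Rips Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a subpolynomial factor, the worst-case cost of computing the Vietoris--Rips barcode of $n$ points by matrix reduction in any fixed degree $k\geq1$.
If the distances are distinct or ties are broken lexicographically, then reducing the coboundary matrix always costs $o(n^{3k+4})$, so the general bound for Gaussian elimination is never attained.
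On the other hand, there are open sets of Euclidean point configurations with cost $n^{3k+4-o(1)}$, both in homology and in cohomology with clearing, however ties are broken.
The two bounds mirror the two sides of the Ruzsa--Szemer\'edi problem: the first uses the regularity lemma, and the second uses Behrend's construction.
\end{abstract}

\section{Introduction}
The \emph{Vietoris--Rips filtration} of a finite metric space $X$ consists of the simplicial complexes
\[
\Rips_t(X)=\{\sigma\subseteq X\mid \diam\sigma\leq t\},\qquad t\geq 0,
\]
and its \emph{persistence barcode} is among the most frequently computed invariants in topological data analysis.
The barcode in degree $k$ is obtained by \emph{matrix reduction} \cite{ELZ}, applied either to the boundary matrix $D$, with one row per $k$-simplex and one column per $(k+1)$-simplex, or to the coboundary matrix $D^\perp$ \cite{dSMV}.
Asymptotically faster methods exist \cite{MMS}, but the method of choice in practice, used for example by Ripser \cite{Ripser}, is the reduction of $D^\perp$ with the \emph{clearing} optimization of Chen and Kerber \cite{CK}.
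If $X$ has $n$ points, the size of the matrices bounds the cost of each of these reductions by $O(n^{3k+4})$.

Observed running times are far smaller, which raises the question of whether this bound describes the true worst case.
Morozov \cite{Morozov} showed that reduction can take time cubic in the number of simplices, and \c{C}etin and Yal\c{c}\i n \cite{CY} realized similar examples as truncated Vietoris--Rips filtrations, but these have only $O(n)$ simplices.
Giunti et al.\ \cite{GHKS} proved bounds for random inputs and constructed a clique filtration for which reducing $D$ in degree $1$ costs $\Theta(n^7)$.
Recently, Giunti and Wright \cite{GW} attained the cost $\Theta(n^7)$ in degree $1$ with points in $\mathbb R^4$ for homology and in $\mathbb R^6$ for cohomology.
Their examples have many equal distances, and the resulting ties are broken by hand.
They note that the examples are not in \emph{good order} in the sense of \cite{GHKS}, a condition that in degree $1$ is automatic for distinct distances, and they suggest that filtrations in good order cannot attain the general bound.
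For distinct distances in a fixed $\mathbb R^d$, Blaser et al.\ \cite{BHV} indeed bound the cost in cohomology in degree $1$ by $O_d(n^5)$.

For general metric spaces with distinct distances, or with the lexicographic tie-breaking used in software, we are not aware of any improvement of the general bound, nor of any example that comes close to it in cohomology, even for $k=1$.
For $k\geq2$, we know of no such example in homology either.
We will show that, in every degree, the worst-case cost $T_k(n)$ of reducing $D^\perp$ on such inputs satisfies
\[
n^{3k+4}\,e^{-O(\sqrt{\log n})}\;\leq\; T_k(n)\;=\;o(n^{3k+4}),
\]
with or without clearing, and that the lower bound also holds for $D$.
Thus, for cohomology, the suggestion of Giunti and Wright is correct on these inputs, but the saving is smaller than any power of $n$.

Our starting point is that either reduction writes the boundary matrix as a sum
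\[
D=\sum_i z_i\,c_i^{\mathsf T}
\]
of products of a cycle and a coboundary, and that its cost is essentially $\sum_i|z_i|\,|c_i|$.
For the reduction of $D^\perp$, each $z_i$ is an inclusion-minimal boundary at some stage of the filtration.
Using the regularity lemma, we show that outside a set of $o(n^{k+1})$ simplices the boundaries of a flag complex behave like those of a graph, which forces minimal boundaries to be small.
Regularity and removal arguments have been applied to Betti numbers of flag complexes before, by Goff \cite{Goff} and by Szab\'o and Apers \cite{SA}.

For the lower bound, we build a filtration in which many of the $z_i$ and $c_i$ are forced to be large by error-correcting codes.
Linear equations have been encoded in $2$-complexes by Ding et al.\ \cite{DKPZ}, among others.
Our difficulty is that about $n^{k+1}$ equations have to fit into a flag complex, which is specified by fewer than $n^2$ edges.
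In degree $1$, we pack the equations using Behrend's construction \cite{Behrend}, following Ruzsa and Szemer\'edi \cite{RS} and Alon \cite{Alon}.
Behrend's construction is used in a related way in \cite{Torsion} to reduce the number of vertices of layered two-dimensional flag complexes.
We reach higher degrees by realizing tensor products of codes through joins.

\subsubsection*{Contributions}
\begin{itemize}
\item We determine the exponent of the worst-case cost of matrix reduction for Vietoris--Rips filtrations in every degree, and we show that in cohomology the subpolynomial loss cannot be removed (Corollary~\ref{cor:main}).
\item For distinct distances or lexicographic tie-breaking, we prove that every persistence pair has a representative cycle with $o(n^{k+1})$ simplices, and that no column of $D^\perp$ is added more than $o(n^{k+1})$ times (Theorem~\ref{thm:upper}, Lemma~\ref{lem:minimal}).
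\item Our examples are stable under perturbation and independent of tie-breaking (Theorem~\ref{thm:lower}). Every reduced form of their matrices is nearly dense, so variants of the algorithm that aim for sparse columns \cite{Sparse} cannot avoid the fill-in.
\end{itemize}
Our examples need an ambient dimension that grows with $n$, which for $k=1$ is unavoidable by \cite{BHV}.
We do not decide whether the subpolynomial loss is necessary for the reduction of $D$ when $k\geq2$, and our upper bound does not cover arbitrary good orders in the presence of equal distances.

\subsubsection*{Outline}
Section~\ref{sec:linalg} expresses the cost of matrix reduction in terms of cycles and coboundaries.
Minimal boundaries are studied in Section~\ref{sec:upper}.
We realize linear equations by flag complexes in Section~\ref{sec:equations} and use this to construct our examples in Section~\ref{sec:lower}.
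Section~\ref{sec:main} accounts for clearing and contains the main result.

\subsubsection*{Notation and Conventions}
We fix a degree $k\geq1$, on which all constants may depend, and a metric space $X$ with $n\geq k+2$ points.
Coefficients are in $\F$, as in \cite{GHKS,GW}.
We identify vectors with their supports, so $|z|$ is the number of non-zero entries of $z$.
We write $[m]=\{1,\dots,m\}$, and $\Sigma_j$ for the set of all $j$-simplices on $X$.
A \emph{flag complex} is the complex of all cliques of a graph, and we specify it by giving this graph.

\section{Linear Algebra for Matrix Reduction}\label{sec:linalg}
We begin by fixing the algorithm and the cost model, which are those of \cite{GHKS,GW}.
A \emph{refinement} of the Vietoris--Rips filtration is a choice of total orders on $\Sigma_k$ and $\Sigma_{k+1}$ along which diameters do not decrease.
It determines the matrix $D$ with columns $\partial\tau$ for $\tau\in\Sigma_{k+1}$, and the matrix $D^\perp$ with columns $\delta\sigma$ for $\sigma\in\Sigma_k$, in which both orders are reversed.
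We write $B_\tau$ for the span of all $\partial\tau'$ with $\tau'\leq\tau$.

\begin{defi}
The \emph{pivot} of a non-zero column is the position of its lowest non-zero entry.
A \emph{reduced form} of a matrix $M$ is a matrix $MV$ whose non-zero columns have distinct pivots, with $V$ invertible and upper-triangular.
Its number of non-zero entries is its \emph{fill-in}.
The \emph{standard reduction} treats the columns of $M$ from left to right: as long as the current column shares its pivot with an earlier one, the earlier one is added to it.
We write $\cost(M)$ for the sum, over all additions, of the number of non-zero entries of the added column.
\end{defi}

The reductions of $D$ and $D^\perp$ can be described symmetrically by the following form of the Bruhat decomposition, which is known in the present context as a U-match factorization \cite{Umatch}.

\begin{defi}
An \emph{echelon decomposition} is an expression $D=\sum_i z_ic_i^{\mathsf T}$ with non-empty $z_i\subseteq\Sigma_k$ and $c_i\subseteq\Sigma_{k+1}$ such that the simplices $\sigma_i=\max z_i$ are pairwise distinct and the simplices $\tau_i=\min c_i$ are pairwise distinct.
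\end{defi}

\begin{lem}\label{lem:cost}
The non-zero columns of any reduced form of $D$ (resp.\ $D^\perp$) are the vectors $z_i$ (resp.\ $c_i$) of an echelon decomposition.
For the decompositions given by the respective standard reductions, we have
\[
\cost(D)=\sum_i|z_i|\,(|c_i|-1)\qquad\text{and}\qquad\cost(D^\perp)=\sum_i(|z_i|-1)\,|c_i|.
\]
\end{lem}
\begin{proof}
If $R=DV$ is a reduced form, then $D=RV^{-1}$ is the sum of the products of the non-zero columns of $R$ with the corresponding rows of $V^{-1}$.
The row with index $\tau$ has its first non-zero entry at $\tau$, so this is an echelon decomposition.
In the standard reduction, the pivot of the current column moves up with each addition, so no column is added to it twice.
Hence each column of $D$ is the sum of its reduced version and the columns added to it.
This means that $c_i\setminus\{\tau_i\}$ is the set of columns to which $z_i$ is added.
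The argument for $D^\perp$ is the same, and there $z_i\setminus\{\sigma_i\}$ is the set of columns to which $c_i$ is added.
\end{proof}

The next lemma says that the $z_i$ form a filtration compatible basis, in the terminology of Bauer and Schmahl \cite{BS}, for the cycles and for the boundaries at once.
In particular, the $(\sigma_i,\tau_i)$ are the persistence pairs, and the $z_i$ are representative cycles.

\begin{lem}\label{lem:compatible}
In an echelon decomposition, the $z_i$ with $\tau_i\leq\tau$ form a basis of $B_\tau$, and the $z_i$ with $\sigma_i\leq\sigma$ form a basis of the space of $k$-cycles supported on simplices $\leq\sigma$.
\end{lem}
\begin{proof}
The $z_i$ are linearly independent because their maxima are distinct.
The columns of $D$ up to $\tau$ form the matrix $\sum_{\tau_i\leq\tau}z_i\bar c_i^{\mathsf T}$, where $\bar c_i$ is the truncation of $c_i$ at $\tau$.
These truncations have distinct minima and are therefore independent, which gives the first claim.
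Since the full simplex on $X$ is acyclic, it follows that the $z_i$ form a basis of all $k$-cycles.
The maximum of a sum of some $z_i$ is the largest $\sigma_i$ involved, which gives the second claim.
\end{proof}

Dually, the $c_i$ are coboundaries of cochains.
To compare sizes, we use the coning argument behind the expansion inequality of Meshulam and Wallach \cite{MW}.

\begin{lem}\label{lem:dual}
For every echelon decomposition there are $k$-cochains $\psi_i$ with $\delta\psi_i=c_i$ and $|c_i|\geq\frac{n}{k+2}|\psi_i|$.
Every $k$-cycle $z$ satisfies $z=\sum_i\langle\psi_i,z\rangle z_i$.
\end{lem}
\begin{proof}
As the $z_j$ are independent, $c_i$ lies in the row space of $D$.
It is thus a coboundary, and $\delta c_i=0$.
For $v\in X$, let $\psi^v=\{\tau\setminus\{v\}\mid v\in\tau\in c_i\}$.
Then $\delta\psi^v$ agrees with $c_i$ on simplices containing $v$ by construction, and on any other $\tau$ because $\delta c_i(\tau\cup\{v\})=0$.
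Since $\sum_v|\psi^v|=(k+2)|c_i|$, we can take $\psi_i$ to be a smallest $\psi^v$.
Finally, $c_i=\delta\psi_i=\sum_j\langle\psi_i,z_j\rangle c_j$ shows that the $\psi_i$ are dual to the basis $(z_j)_j$.
\end{proof}

We now come to a special property of the computation in cohomology.
Call a non-zero element of a subspace $W\subseteq\F^{\Sigma_k}$ \emph{minimal} if it contains no other non-zero element of $W$.
The first step of the following proof is the lazy reduction lemma of Nigmetov and Morozov \cite{NM}.

\begin{lem}\label{lem:minimal}
In the echelon decomposition given by the standard reduction of $D^\perp$, each $z_i$ is a minimal element of $B_{\tau_i}$.
\end{lem}
\begin{proof}
If $c_i$ is added to the column of $\sigma$, then this column ends up being zero or having a pivot that comes after $\tau_i$ in the refinement.
Hence $z_i\setminus\{\sigma_i\}$ contains no $\sigma_j$ with $\tau_j\leq\tau_i$.
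By Lemma~\ref{lem:compatible}, every non-zero element of $B_{\tau_i}$ contains such a $\sigma_j$.
So if $z\in B_{\tau_i}$ is a non-empty subset of $z_i$, then $\sigma_i\in z$.
It follows that $z+z_i\subseteq z_i\setminus\{\sigma_i\}$, and thus $z+z_i=0$.
\end{proof}

Lastly, we give a criterion for minimal elements to be small.

\begin{defi}
A subspace $W\subseteq\F^{\Sigma_k}$ is \emph{graphic outside} $J\subseteq\Sigma_k$ if it is spanned by vectors that have at most two elements outside $J$.
\end{defi}

Note that if $W$ and $W'$ are graphic outside $J$ and $J'$, then $W+W'$ is graphic outside $J\cup J'$.

\begin{lem}\label{lem:graphic}
If $W$ is graphic outside $J$, then every minimal $z\in W$ satisfies $|z|\leq3|J|+2$.
\end{lem}
\begin{proof}
Define a graph on the nodes $(\Sigma_k\setminus J)\cup\{*\}$ as follows.
A spanning vector with two elements outside $J$ joins these two elements, and a spanning vector with one such element joins it to $*$.
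Every element of $W$ meets each component not containing $*$ in an even number of nodes.
Hence $z\setminus J$ is a disjoint union of sets $p_1,\dots,p_s$, each of which is a pair in one component or a single node in the component of $*$.
Summing spanning vectors along paths, we find $w_j\in W$ with $w_j\setminus J=p_j$.
If $s\geq|J|+2$, then some non-empty sum of $w_1,\dots,w_{|J|+1}$ vanishes on $J$.
This sum is a non-empty proper subset of $z$, contradicting minimality.
Therefore $|z|\leq|J|+2(|J|+1)$.
\end{proof}

\section{Bounding the Cost of Matrix Reduction}
So far, we have not used that Vietoris--Rips complexes are flag complexes.
This only helps under some assumption on ties: if all distances are equal, every order of the simplices is a refinement.

\begin{defi}
A refinement is \emph{admissible} if the distances in $X$ are pairwise distinct, or if, for some total order on $X$, the $(k+1)$-simplices of equal diameter are sorted by their largest vertex, increasingly or decreasingly.
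In both cases, all remaining ties may be broken arbitrarily.
\end{defi}

This includes the lexicographic and colexicographic refinements and their reverses, and in particular the one used in Ripser \cite{Ripser}.

\subsection{Upper Bounds via Minimal Boundaries}\label{sec:upper}
In view of Lemmas~\ref{lem:cost} and~\ref{lem:minimal}, our upper bound reduces to the following statement.

\begin{thm}\label{thm:upper}
For every $\varepsilon>0$ there is $n_0$ such that, for $n\geq n_0$, every admissible refinement and every $\tau\in\Sigma_{k+1}$, all minimal elements of $B_\tau$ have at most $\varepsilon n^{k+1}$ simplices.
\end{thm}

We use Szemer\'edi's regularity lemma in the following standard form, see \cite{KS}.
A pair $(U,V)$ of disjoint vertex sets of a graph is \emph{$\eta$-regular} if the edge density between any $U'\subseteq U$ and $V'\subseteq V$ with $|U'|\geq\eta|U|$ and $|V'|\geq\eta|V|$ is within $\eta$ of that between $U$ and $V$.
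For every $\eta>0$ there is $M$ with the following property.
For every graph on $n\geq M$ vertices and every vertex set $S$, the vertices can be partitioned into classes $V_0,\dots,V_q$ with $1/\eta\leq q\leq M$, $|V_0|\leq\eta n$ and $|V_1|=\dots=|V_q|$, such that each of $V_1,\dots,V_q$ is contained in $S$ or disjoint from it, and all but $\eta q^2$ pairs among them are $\eta$-regular.

\begin{prop}\label{prop:graphic}
Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$.
Let $G$ be a graph on $X$, let $S\subseteq X$, and let $\mathcal T\subseteq\Sigma_{k+1}$ be the set of $(k+2)$-cliques of $G$ that meet $S$.
Then the span of $\{\partial\tau\mid\tau\in\mathcal T\}$ is graphic outside a set of at most $\varepsilon n^{k+1}$ simplices.
\end{prop}
\begin{proof}
Fix $0<d<\frac12$ with $(k+5)d\leq\varepsilon/2$, and apply the regularity lemma with $\eta=d^{k+1}$.
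Call an edge \emph{good} if it joins two of the classes $V_1,\dots,V_q$ that form an $\eta$-regular pair of density at least $2d$, and \emph{bad} otherwise.
A bad edge meets $V_0$, lies within a class, or lies in an irregular or a low-density pair, so there are at most $(3\eta+d)n^2\leq4dn^2$ of them.
Hence the set $J_1$ of $k$-simplices containing a bad edge has at most $4dn^{k+1}$ elements.

Call $\tau\in\mathcal T$ \emph{clean} if all its edges are good, and call $\sigma\in\Sigma_k$ \emph{rich} if it has at least $\gamma n$ cofacets in $\mathcal T$, where $\gamma=d^{k+1}/(2M)$.
Let $J_2$ be the set of facets of clean simplices that are not rich.
To bound its size, let $U_0,\dots,U_k,U$ be the classes of the vertices of some clean simplex, and choose $x_0\in U_0,\dots,x_k\in U_k$ in turn.
Suppose that $x_0,\dots,x_{j-1}$ have a set $Y$ of at least $d^j|U|\geq\eta|U|$ common neighbors in $U$.
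By regularity, all but at most $\eta|U_j|$ choices of $x_j$ have at least $(2d-\eta)|Y|\geq d|Y|$ neighbors in $Y$.
Thus all but at most $(k+1)\eta|V_1|^{k+1}$ tuples have at least $d^{k+1}|U|\geq\gamma n$ common neighbors in $U$.
If such a tuple is a clique, then it is rich, because whether a clique meets $S$ depends only on its classes.
Summing over the at most $q^{k+1}$ possibilities for $U_0,\dots,U_k$, with one choice of $U$ for each, we get $|J_2|\leq(k+1)dn^{k+1}$.

Next, let $H$ consist of $h=\lceil(k+2)\gamma^{-1}\log n\rceil$ independent uniformly random vertices.
A given rich $\sigma$ has no cofacet $\sigma\cup\{v\}\in\mathcal T$ with $v\in H$ with probability at most $(1-\gamma)^h\leq n^{-k-2}$.
We can therefore fix $H$ such that every rich $\sigma$ has such a cofacet $\tau_\sigma$.
The set $J_3$ of $k$-simplices meeting $H$ has at most $hn^k$ elements, and $\partial\tau_\sigma+\sigma\subseteq J_3$.

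For large $n$, the set $J=J_1\cup J_2\cup J_3$ has at most $\varepsilon n^{k+1}$ elements.
The span in question is generated by the following vectors, all of which belong to it:
\begin{itemize}
\item $\partial\tau$ for $\tau\in\mathcal T$ not clean. Only two facets of $\tau$ avoid a given bad edge, so this vector has at most two elements outside $J_1$.
\item $\partial\tau_\sigma$ for $\sigma$ rich. This vector has at most one element outside $J_3$.
\item $\partial\tau+\sum_\sigma\partial\tau_\sigma$ for $\tau$ clean, where $\sigma$ runs through the rich facets of $\tau$. This vector is contained in $J_2\cup J_3$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $t=\diam\tau$.
If the distances are distinct, the $(k+1)$-simplices up to $\tau$ are those of diameter less than $t$, together with some simplices that all contain a fixed endpoint $v$ of the edge of length $t$.
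Otherwise, let $v$ be the largest vertex of $\tau$.
Then the simplices up to $\tau$ are those of diameter less than $t$, some simplices containing $v$, and one further family.
It consists of the $(k+1)$-simplices of $\Rips_t(X)$ contained in $\{u\mid u<v\}$ if the sorting is increasing, and of those meeting $\{u\mid u>v\}$ if it is decreasing.

The boundaries of simplices containing $v$ span a space that is graphic outside the at most $n^k$ elements of $\Sigma_k$ containing $v$.
Each of the other families has the form considered in Proposition~\ref{prop:graphic}, for a suitable graph $G$ and set $S$.
Hence $B_\tau$ is graphic outside a set of size $o(n^{k+1})$, uniformly in $X$, the refinement and $\tau$.
Lemma~\ref{lem:graphic} completes the proof.
\end{proof}

\subsection{Linear Equations in Flag Complexes}\label{sec:equations}
To prepare the lower bound, we construct flag complexes with few vertices and prescribed cocycles.

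Let $Q^k$ be the flag complex on $\{0,\dots,k\}\times[m]\times\{0,1\}$ in which two vertices are adjacent if their first coordinates differ.
For $u=(u_0,\dots,u_k)\in[m]^{k+1}$, let $o_u$ be the sum of the $2^{k+1}$ simplices $\{(j,u_j,\epsilon_j)\mid0\leq j\leq k\}$, and let $s_u$ be the summand with all $\epsilon_j=0$.
The $o_u$ are $k$-cycles, and no two of them share a $k$-simplex.
For an array $x\in\F^{[m]^{k+1}}$, let $\hat x$ be the cochain $\{s_u\mid x_u=1\}$ on $Q^k$.

\begin{defi}
A flag complex $K$ containing $Q^k$ as an induced subcomplex \emph{realizes} a subspace $\mathcal C\subseteq\F^{[m]^{k+1}}$ if
\begin{itemize}
\item[(R1)] for every $k$-cocycle $\psi$ on $K$, the array $(\langle\psi,o_u\rangle)_u$ lies in $\mathcal C$, and
\item[(R2)] for every $x\in\mathcal C$, the cochain $\hat x$ extends to a cocycle on $K$.
\end{itemize}
A subspace of a coordinate space is \emph{sparse} if it is the solution set of a system of equations $x_a+x_b+x_c=0$, with $a,b,c$ not necessarily distinct, in which every variable occurs in at most three equations.
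\end{defi}

For $\mathcal D\subseteq\F^m$, recall that $\mathcal D^{\otimes(k+1)}$ is the space of arrays all of whose axis-parallel lines lie in $\mathcal D$.

\begin{prop}\label{prop:tensor}
If $\mathcal D\subseteq\F^m$ is sparse and $m\geq2$, then $\mathcal D^{\otimes(k+1)}$ is realized by a flag complex with $me^{O(\sqrt{\log m})}$ vertices.
\end{prop}

We prove this in several steps, repeatedly using the following way of \emph{gluing}.
If two graphs induce the same graph on their common vertices, then both are induced subgraphs of their union, and every clique of the union lies in one of them.
Hence cocycles on the two flag complexes that agree on the intersection combine to a cocycle on the flag complex of the union.
In particular, gluing realizations of $\mathcal C$ and $\mathcal C'$ along $Q^k$ yields a realization of $\mathcal C\cap\mathcal C'$.

The first step is to transport values between bipartite graphs.
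We regard a bipartite graph as a set of edges $P\subseteq U\times V$.
Its \emph{double} $\tilde P$ has two vertices $v_0,v_1$ for each vertex $v$, and a $4$-cycle $o_p$ on $u_0,v_0,u_1,v_1$ for each $p=(u,v)\in P$.
We set $s_p=\{u_0,v_0\}$ and define $\hat x$ for $x\in\F^P$ as before.
Thus $Q^1$ is the double of $[m]\times[m]$.

\begin{defi}
A \emph{wire} for an injective map $f\colon P\to P'$ between the edge sets of two bipartite graphs is a flag complex of dimension at most $2$, containing $\tilde P$ and $\tilde P'$ as induced subcomplexes, such that $o_p$ is homologous to $o_{f(p)}$ for all $p\in P$, and such that for every $x\in\F^{P'}$ there is a cocycle restricting to $\hat x$ on $\tilde P'$ and to $\widehat{x\circ f}$ on $\tilde P$.
\end{defi}

\begin{lem}\label{lem:wire}
Let $P\subseteq U\times V$ and $P'\subseteq U'\times V'$, where $U,V,U',V'$ are disjoint and have at most $\ell\geq2$ elements each.
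Every injective map $f\colon P\to P'$ has a wire with $O(\ell\log\ell)$ vertices and no edges between $\tilde P$ and $\tilde P'$.
\end{lem}
\begin{proof}
We first construct a wire for an injective map $g\colon P\to P_1\subseteq U\times C$ that preserves the coordinate in $U$, where $C$ is a new set of at most $\ell$ vertices.
A Bene\v{s} network \cite[Section 3.2]{Leighton} is a graph with $O(\ell\log\ell)$ vertices and edges, containing $V$ and $C$, in which every partial injection from $V$ to $C$ is realized by vertex-disjoint paths with no inner vertex in $V\cup C$.
Let $N$ be obtained from it by subdividing every edge once.
For each $u\in U$, choose disjoint paths in $N$, consisting of one path $\gamma_p$ from $v$ to $c$ for each $p=(u,v)\in P$ with $g(p)=(u,c)$.
Let $N_u$ consist of the vertices of these paths and all $c$ with $(u,c)\in P_1$.
Every edge of $N$ has a subdivision vertex as an endpoint, so the only edges of $N$ within $N_u$ are those of the chosen paths.

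Take two disjoint copies of $N$, with vertices $t_0$ and $t_1$ for $t\in N$.
For each $u\in U$, add vertices $u_0,u_1$ and join both to $t_0$ and $t_1$ for all $t\in N_u$.
This graph contains $\tilde P$ and $\tilde P_1$ as induced subgraphs and has no edges between the copies of $V$ and those of $C$.
As $N$ has no triangles, there are no $4$-cliques, and the triangles are the sets $\{u_\epsilon,t_{\epsilon'},t'_{\epsilon'}\}$ with $\{t,t'\}$ an edge of one of the paths of $u$.
The four triangles belonging to $u$ and $\{t,t'\}$ have total boundary $o_{(u,t)}+o_{(u,t')}$, so $o_p$ is homologous to $o_{g(p)}$.
Given $x\in\F^{P_1}$, use $\hat x$ on $\tilde P_1$, assign $x_{g(p)}$ to the edge $\{u_0,t_0\}$ for every $p=(u,v)\in P$ and $t\in\gamma_p$, and assign $0$ to all other edges.
The values on each triangle sum to zero, so we have a wire for $g$.

For the given map $f$, form the bipartite multigraph with one edge from $u$ to $u'$ for each $p=(u,v)\in P$, where $f(p)=(u',v')$.
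Its degrees are at most $\ell$, so by K\H{o}nig's theorem it has a proper edge coloring by a set $C$ of $\ell$ colors.
If $c$ denotes the color of $p$, then
\[
(u,v)\mapsto(u,c)\mapsto(u',c)\mapsto(u',v')
\]
factors $f$ into two bijections $P\to P_1\to P_2$ and an injection $P_2\to P'$, each preserving one coordinate.
Gluing the three corresponding wires along $\tilde P_1$ and $\tilde P_2$ gives the claim.
\end{proof}

The second step is a complex of constant size that imposes a single equation.

\begin{lem}\label{lem:gate}
There is a two-dimensional flag complex $T$ with $17$ vertices and three disjoint induced $4$-cycles $q_1,q_2,q_3$ whose sum is a boundary, with the following property.
Given edges $e_j\in q_j$ and scalars with $\xi_1+\xi_2+\xi_3=0$, some cocycle on $T$ restricts to $\xi_je_j$ on $q_j$ for each $j$.
\end{lem}
\begin{proof}
The complete bipartite graph $K_{2,3}$ has three $4$-cycles.
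They are induced, and they generate its first homology with the single relation that their sum is zero.
For each of them, with vertices $(a_i)_{i\in\mathbb Z/4}$, add a new $4$-cycle $(b_i)_{i\in\mathbb Z/4}$ and join $b_i$ to $a_i$ and $a_{i+1}$.
The resulting flag complex $T$ is $K_{2,3}$ with three annuli attached, and we let $q_1,q_2,q_3$ be the new cycles.
Since $T$ deformation retracts to $K_{2,3}$, the sum of the $q_j$ is a boundary, and some cocycle evaluates to $\xi_j$ on $q_j$ for each $j$.
As the $q_j$ are disjoint, adding coboundaries of their vertices brings it into the desired form.
\end{proof}

We now pack many copies of $T$ onto few vertices and connect them to $Q^1$ by wires.

\begin{lem}\label{lem:degreeone}
Every sparse subspace of $\F^{[m]^2}$, with $m\geq2$, is realized by a flag complex of dimension at most $2$ with $me^{O(\sqrt{\log m})}$ vertices.
\end{lem}
\begin{proof}
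Each equation shares a variable with at most six others, so the system splits into seven systems in which no two equations share a variable.
By gluing, it suffices to treat one of these.
It has at most $m^2$ equations.

We recall Behrend's construction \cite{Behrend}.
Let $b=\lceil\sqrt{\log m}\rceil+2$ and $h=\lceil(bm)^{1/(b-2)}\rceil$.
Among the integers with $b$ digits in base $10h$, all of them in $\{0,\dots,h-1\}$, some set $\Lambda$ of at least $h^b/(bh^2)\geq m$ integers has a common sum of squared digits.
If $s,s',s''\in\Lambda$ satisfy
\begin{equation}\label{eq:behrend}
\beta s+\beta's'=(\beta+\beta')s''
\end{equation}
for positive integers with $\beta+\beta'\leq10$, then no carries occur, so the digit vectors satisfy the same equation.
They lie on a sphere, and hence $s=s'=s''$.
We set $\ell=m+10(10h)^b=me^{O(\sqrt{\log m})}$.

Label the vertices $v$ of $T$ by numbers $\lambda(v)\in\{0,\dots,10\}$, such that two vertices have the same label exactly if they are opposite in some $q_j$.
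Assign distinct pairs $(t,s)\in[m]\times\Lambda$ to the equations.
For each assigned pair, place a copy of $T$ on the vertices $(v,t+\lambda(v)s)$, and let $A$ be the graph on $V(T)\times[\ell]$ formed by the edges of these copies.
Adjacent vertices of $T$ have different labels, so an edge of $A$ determines $(t,s)$.
A triangle of $A$ projects to a triangle of $T$, with labels $\lambda<\lambda'<\lambda''$, and the parameters $s,s',s''$ of its edges satisfy \eqref{eq:behrend} with $\beta=\lambda'-\lambda$ and $\beta'=\lambda''-\lambda'$.
So they coincide, and then the parameters $t$ coincide as well.
Thus the copies are edge-disjoint, and every triangle of $A$ lies in one of them.
Moreover, $A$ has no $4$-cliques, since $T$ has none.

Opposite vertices of $q_j$ have equal labels.
Therefore the subgraph of $A$ induced on $V(q_j)\times[\ell]$ is the double of a bipartite graph $P_j\subseteq[\ell]\times[\ell]$ with one edge $p$ for each equation.
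Here $o_p$ is the corresponding copy of $q_j$, and $s_p$ is the copy of a fixed edge $e_j$.
Let $f_j\colon P_j\to[m]^2$ send the edge of an equation to its $j$th variable.
This map is injective.
We glue wires for $f_1,f_2,f_3$ from Lemma~\ref{lem:wire} to the disjoint union of $A$ and $Q^1$, obtaining a flag complex with $O(\ell\log\ell)$ vertices.

For each equation $x_a+x_b+x_c=0$, the cycle $o_a+o_b+o_c$ is homologous to a copy of $q_1+q_2+q_3$ and hence is a boundary.
This proves (R1).
Given a solution $x$, Lemma~\ref{lem:gate} provides cocycles on the copies of $T$ that together form a cocycle on $A$ restricting to $\widehat{x\circ f_j}$ on $\tilde P_j$.
Together with $\hat x$, it extends over the wires, which proves (R2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tensor}]
By gluing and symmetry, it suffices to realize the space of arrays whose lines in the direction of $u_0$ lie in $\mathcal D$.
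For $k=1$ this space is sparse, and we let $G$ be its realization from Lemma~\ref{lem:degreeone}.
For $k\geq2$, we write $Q^k$ as the join $Q^1*Q^{k-2}$, and accordingly $u=(p,u')$, so that $o_u=o_p*o_{u'}$ and $s_u=s_p\cup s_{u'}$.
The join $G*Q^{k-2}$ is a flag complex containing $Q^k$ as an induced subcomplex, and we claim that it is the desired realization.

Each $o_{u'}$ is a cycle in the augmented chain complex.
So if $\psi$ is a $k$-cocycle on the join, then $e\mapsto\langle\psi,e*o_{u'}\rangle$ is a $1$-cocycle on $G$, and (R1) follows from (R1) for $G$.

For (R2), let $\psi_{u'}$ be a cocycle on $G$ obtained from (R2) for the slice $(x_{(p,u')})_p$.
Set $\psi(e\cup s_{u'})=\psi_{u'}(e)$ for all edges $e$ of $G$ and all $u'$, and let $\psi$ vanish on all other $k$-simplices.
Then $\psi$ extends $\hat x$.
Since $\dim G\leq2$, every $(k+1)$-simplex of the join is the union of a triangle $\theta$ of $G$ and a $(k-2)$-simplex $\rho$ of $Q^{k-2}$.
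The value of $\delta\psi$ on it is $\delta\psi_{u'}(\theta)=0$ if $\rho=s_{u'}$ for some $u'$, and it is a sum of zeros otherwise.
\end{proof}

\subsection{Lower Bounds via Tensor Codes}\label{sec:lower}
We can now construct filtrations for which all echelon decompositions are nearly dense.

\begin{thm}\label{thm:lower}
There is a constant $\kappa$ such that the following holds for all large $n$, with $L=e^{\kappa\sqrt{\log n}}$.
There is a non-empty open set of configurations of $n$ points in $\mathbb R^{n-1}$, with pairwise distinct distances, such that for every refinement and every echelon decomposition at least $n^{k+1}/L$ indices $i$ satisfy
\[
|z_i|\geq n^{k+1}/L\qquad\text{and}\qquad|c_i|\geq n^{k+2}/L.
\]
\end{thm}

We need two facts about circuits whose gates add two elements of $\F$.
First, by a theorem of Spielman \cite{Spielman}, for every $r$ there is a linear map $E$ on $\F^r$, computed by a circuit with $O(r)$ gates and outputs, such that $|Ey|=\Omega(r)$ for all $y\neq0$.
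Second, by the transposition principle \cite[Chapter 13]{BCS}, the map $E^{\mathsf T}$ is then also computed with $O(r)$ gates.

\begin{lem}\label{lem:code}
There is a constant $0<\alpha<1$ such that for every $r$ there are $m\leq r/\alpha$, a sparse subspace $\mathcal D\subseteq\F^m$, sets $I,O\subseteq[m]$ with $|O|=r$, and a linear map $E\colon\F^O\to\F^I$ with the following properties.
\begin{itemize}
\item[(a)] The restriction $x\mapsto x_I$ is a bijection $\mathcal D\to\F^I$, and $x_O=E^{\mathsf T}x_I$ for all $x\in\mathcal D$.
\item[(b)] We have $|x|\geq\alpha r$ for all non-zero $x\in\mathcal D$, and $|Ey|\geq\alpha r$ for all $y\neq0$.
\end{itemize}
\end{lem}
\begin{proof}
Take maps $E\colon\F^r\to\F^I$ and $E'$ on $\F^I$ from Spielman's theorem, and consider a circuit of size $O(r)$ with inputs $x_I$ that computes both $E^{\mathsf T}x_I$ and $E'x_I$.
Introduce a variable for each input, and a variable and an equation for each gate.
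The equation $x_a+x_a+x_a=0$ provides a variable that is always zero, and adding such a variable copies a value.
Using chains of copies, with a fresh zero variable for each copy, we give every output its own variable and let each variable occur in at most three equations.
This takes $O(r)$ variables in total.
Let $\mathcal D$ be the solution set and $O$ the set of outputs of $E^{\mathsf T}$.
Then (a) holds by construction, and (b) holds because $|x|\geq|E'x_I|$ and $|I|\geq r$.
\end{proof}

Fix such data with $r\geq2$, and set
\[
\mathcal C=\mathcal D^{\otimes(k+1)},\quad F=E^{\otimes(k+1)},\quad\mathbf I=I^{k+1},\quad\mathbf O=O^{k+1},\quad w=(\alpha r)^{k+1}.
\]
By (a), restriction is a bijection $\mathcal C\to\F^{\mathbf I}$, and $x_{\mathbf O}=F^{\mathsf T}x_{\mathbf I}$ for $x\in\mathcal C$.
Minimum weights multiply under tensor products, so by (b) all non-zero elements of $\mathcal C$ and of $\im F$ have at least $w$ non-zero entries.
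Since $E$ is injective, $\dim\im F=r^{k+1}$.

Let $Q_I$ and $Q_O$ be the subcomplexes of $Q^k$ induced on the vertices whose middle coordinate lies in $I$ and in $O$, respectively.
We consider the flag complexes
\[
K_1\subseteq K_2\subseteq K_3,
\]
where $K_1=Q_I$, the complex $K_2$ is the realization of $\mathcal C$ from Proposition~\ref{prop:tensor}, and $K_3$ is obtained from $K_2$ by attaching a cone over $Q_O$.
We write $Y=Z_k(K_1)\cap B_k(K_3)$ for the space of cycles of $K_1$ that bound in $K_3$, and define
\[
\iota\colon\F^{\mathbf I}\to Z_k(K_1),\quad y\mapsto\sum_uy_uo_u,
\qquad
\pi\colon Z_k(K_1)\to\F^{\mathbf I},\quad z\mapsto(\langle s_u,z\rangle)_u.
\]
Note that $\pi\iota$ is the identity and that $|\pi z|\leq|z|$.

\begin{lem}\label{lem:kernel}
We have $\iota(\im F)\subseteq Y$ and $\pi(Y)\subseteq\im F$.
Moreover, $\pi$ vanishes on $Z_k(K_1)\cap B_k(K_2)$.
\end{lem}
\begin{proof}
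Let $y\in\F^{\mathbf O}$, let $\psi$ be a $k$-cocycle on $K_2$, and let $x\in\mathcal C$ be its array from (R1).
Then
\[
\langle\psi,\iota Fy\rangle=\langle x_{\mathbf I},Fy\rangle=\langle x_{\mathbf O},y\rangle=\Big\langle\psi,\sum_{u\in\mathbf O}y_uo_u\Big\rangle.
\]
As $\psi$ was arbitrary, $\iota Fy$ is homologous in $K_2$ to a cycle of $Q_O$, which bounds in the cone.
This proves the first inclusion.

For $x\in\mathcal C$, let $\psi^x$ be a cocycle on $K_2$ extending $\hat x$, as given by (R2).
Then $\langle\psi^x,z\rangle=\langle x_{\mathbf I},\pi z\rangle$ for $z\in Z_k(K_1)$.
If $z$ bounds in $K_2$, this vanishes for every $x_{\mathbf I}\in\F^{\mathbf I}$, so $\pi z=0$.
If $F^{\mathsf T}x_{\mathbf I}=0$, then $\psi^x$ vanishes on $Q_O$, and its extension by zero is a cocycle on $K_3$.
Hence for $z\in Y$ we get $\pi z\in(\ker F^{\mathsf T})^\perp=\im F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
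The complex $K_3$ has $re^{O(\sqrt{\log r})}$ vertices, so we can choose $r\geq ne^{-O(\sqrt{\log n})}$ such that it has at most $n$.
Add isolated vertices to obtain a set $X$ of size $n$.
Order the pairs of points by listing the edges of $K_1$, then the remaining edges of $K_2$, then those of $K_3$, and finally all other pairs.
Assign distances that increase strictly along this order.
If they are close enough to $1$, their Gram matrix is positive definite, like that of a regular simplex, so they are realized in $\mathbb R^{n-1}$.
All nearby configurations have the same order of distances.
For each of them and each refinement, the $k$-simplices and the $(k+1)$-simplices of $K_1$, $K_2$ and $K_3$ form initial segments.

Consider an echelon decomposition, with cochains $\psi_i$ as in Lemma~\ref{lem:dual}.
By Lemma~\ref{lem:compatible}, both $Z_k(K_1)$ and $B_k(K_3)$ are spanned by subsets of the basis $(z_i)_i$, and hence so is their intersection $Y$.
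By Lemmas~\ref{lem:dual} and~\ref{lem:kernel}, every $y\in\im F$ therefore satisfies
\[
y=\pi\iota y=\sum_{i\,:\,z_i\in Y}\langle\psi_i,\iota y\rangle\,\pi z_i.
\]
This writes the identity of $\im F$ as a sum of maps of rank at most one, so at least $r^{k+1}$ of these maps are non-zero.
Let $i$ be the index of such a map.

First, $\pi z_i$ is a non-zero element of $\im F$, so $|z_i|\geq w$.
Second, $z_i\notin B_k(K_2)$ by Lemma~\ref{lem:kernel}, so $\tau_i\notin K_2$ by Lemma~\ref{lem:compatible}.
Since $\tau_i$ is the first simplex of $c_i=\delta\psi_i$, the restriction of $\psi_i$ to $K_2$ is a cocycle.
Its array lies in $\mathcal C$ by (R1), and it is non-zero because $\langle\psi_i,\iota y\rangle\neq0$ for some $y$.
Thus $\psi_i$ meets at least $w$ of the disjoint cycles $o_u$, and Lemma~\ref{lem:dual} gives $|c_i|\geq nw/(k+2)$.
As $r^{k+1}\geq w\geq n^{k+1}e^{-O(\sqrt{\log n})}$, the theorem follows.
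\end{proof}

\subsection{Clearing and the Worst-Case Cost}\label{sec:main}
It remains to account for clearing \cite{CK,Ripser}.
In cohomology, this optimization skips the columns of $D^\perp$ whose simplices occur as pivots in the reduced coboundary matrix of degree $k-1$.
There are at most $|\Sigma_{k-1}|\leq n^k$ of these.
They would be reduced to zero, so they are never added to other columns, and the rest of the computation is unchanged.
By the proof of Lemma~\ref{lem:cost}, the column $c_i$ is therefore added at least $|z_i|-1-n^k$ and at most $|z_i|-1$ times when clearing is used.
Together with the previous sections, this yields our main result.

\begin{cor}\label{cor:main}
Fix $k\geq1$.
\begin{enumerate}
\item Uniformly over all metric spaces with $n$ points and all admissible refinements, the standard reduction of $D^\perp$, with or without clearing, performs $o(n^{2k+2})$ column additions and costs $o(n^{3k+4})$.
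Moreover, $D$ has a reduced form with fill-in $o(n^{2k+2})$.
\item For all large $n$, there is a non-empty open set of configurations of $n$ points in $\mathbb R^{n-1}$, with pairwise distinct distances, such that for every refinement the standard reductions of $D$, of $D^\perp$, and of $D^\perp$ with clearing each cost at least
\[
n^{3k+4}e^{-O(\sqrt{\log n})}.
\]
Moreover, every reduced form of $D$ has fill-in at least $n^{2k+2}e^{-O(\sqrt{\log n})}$, and every reduced form of $D^\perp$ has fill-in at least $n^{2k+3}e^{-O(\sqrt{\log n})}$.
\end{enumerate}
\end{cor}
\begin{proof}
For the first part, consider the echelon decomposition given by the standard reduction of $D^\perp$.
It has at most $n^{k+1}$ terms, with $|c_i|\leq n^{k+2}$, and $|z_i|=o(n^{k+1})$ by Lemma~\ref{lem:minimal} and Theorem~\ref{thm:upper}.
As $c_i$ is added at most $|z_i|-1$ times, this bounds the number of additions and the cost.
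By Lemma~\ref{lem:compatible}, $z_i$ is the sum of $\partial\tau_i$ and earlier columns of $D$, and every column of $D$ not indexed by some $\tau_i$ is a sum of earlier columns.
Hence the $z_i$ are the non-zero columns of a reduced form of $D$.

For the second part, we apply Theorem~\ref{thm:lower} to the decompositions from Lemma~\ref{lem:cost}.
Since $n^k=o(n^{k+1}/L)$, each of the three costs is at least $n^{3k+4}/(2L^3)$ for large $n$.
The two fill-ins are at least $n^{2k+2}/L^2$ and $n^{2k+3}/L^2$.
\end{proof}

\end{document}
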